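\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sym}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}{Fact}
\newtheorem{question}{Question}

\title{Gaussian approximation of convex sets requires\\ exponentially large semidefinite programs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct convex sets of Gaussian measure $1/2$ in $\R^N$ that no linear or semidefinite program of subexponential size can approximate, however many auxiliary variables it uses. For every fixed $\eta>0$, a program of size $2^{\Omega(N)}$ is needed even to bring the Gaussian measure of the symmetric difference below $1/2-\eta$. The main ingredient is a comparison inequality: a small spectrahedral shadow that is close to a typical Gaussian vector is also close to a suitably scaled sample from \emph{any} distribution with enough independence.
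\end{abstract}

\section{Introduction}

Replacing a convex set by one with a short description is a basic step in optimization, learning theory and high-dimensional geometry. In learning and testing, it is customary to charge the replacement for the probability that it misclassifies a Gaussian point. Writing $\gamma$ for the standard Gaussian measure on $\R^N$, one arrives at the following problem:
\begin{quote}
Given a convex set $K\subseteq\R^N$ and $0<\epsilon<1/2$, find a convex set $Q$, with a description that is as small as possible, such that $\gamma(K\triangle Q)\le\epsilon$.
\end{quote}
We call $\gamma(K\triangle Q)$ the \emph{Gaussian distance} between the two sets. The empty set or the whole space always achieves distance at most $1/2$.

The systematic study of this problem was begun by De, Nadimpalli and Servedio~\cite{DNS}, who took $Q$ to be an intersection of halfspaces. They proved that $(N/\epsilon)^{O(N)}$ halfspaces always suffice, and that $2^{\Omega(\sqrt N)}$ are sometimes necessary when $\epsilon$ is a small constant. For distance $1/2-\eta$ they obtained the lower bound $2^{\Omega(\eta\sqrt N)}$. They ask for the gap between the worst-case bounds to be closed, and they also ask about approximation by polytopes with few vertices. Upper bounds for special classes of sets have since been improved; see~\cite{Nad,GHK}.

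Both kinds of approximator are special cases of a much more expressive one, namely the projection of the feasible region of a linear or semidefinite program~\cite{Yan,GPT}. Such a set is called a \emph{spectrahedral shadow}, and its \emph{size} is the order of the matrices in the program. Projections can bring enormous savings. The explicit hard examples of~\cite{DNS} are the $\ell_1$ and $\ell_2$ balls, and both are shadows of size $O(N)$. The $\ell_2$ ball is even approximated very accurately by linear programs of polynomial size~\cite{BN}. Moreover, Klivans, O'Donnell and Servedio~\cite{KOS} showed that, for fixed $\epsilon$, every convex set is approximated by the sign of a polynomial of degree $O(\sqrt N)$, which has only $2^{O(\sqrt N\log N)}$ coefficients. Hence the counting arguments that produce polytopes with no small extended formulation~\cite{Rot,BDP} cannot give a lower bound beyond $2^{O(\sqrt N\log N)}$ here. This suggests the following strong form of the question in~\cite{DNS}.

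\begin{question}\label{q:main}
Fix $0<\epsilon<1/2$. Is every convex set in $\R^N$ within Gaussian distance $\epsilon$ of a spectrahedral shadow of size $2^{o(N)}$?
\end{question}

We show that the answer is negative for every such $\epsilon$.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. Let $0<\eta<1/2$ and $N\ge\eta^{-C}$. Then there is a centrally symmetric convex set $K\subseteq\R^N$, which is an intersection of at most $2^N$ halfspaces and has $\gamma(K)=1/2$, such that every spectrahedral shadow $Q\subseteq \R^N$ of size at most $2^{\eta^CN}$ satisfies
$$\Big|\gamma(K\triangle Q)-\frac12\Big|\le\eta .$$
\end{theorem}

For fixed $\eta$, the least size of a shadow that approximates $K$ to distance below $1/2-\eta$ is therefore $2^{\Theta(N)}$. By the upper bound of~\cite{DNS}, no convex set is harder by more than a factor $O(\log N)$ in the exponent. The theorem also allows polynomially small $\eta$: for each $\delta>0$ there is a $c>0$ such that size $2^{N^{1-\delta}}$ does not suffice to gain $N^{-c}$ over the trivial approximation. Finally, convex sets can be learned under $\gamma$ to constant error in time $2^{O(\sqrt N\log N)}$~\cite{KOS}, and one motivation in~\cite{DNS} is to match this with a convex hypothesis. Theorem~\ref{thm:main} shows that this is impossible if the hypothesis is written out as a linear or semidefinite program. The constant $C$ that we obtain is very large, and we have not tried to optimize it.

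The closest earlier lower bounds for semidefinite programs concern polytopes from combinatorial optimization. The first superpolynomial bounds for explicit problems are due to Lee, Raghavendra and Steurer~\cite{LRS}. Recently an exponential bound was proved for the matching polytope~\cite{OAI}, and Kothari and Lin~\cite{KL} proved bounds of the form $\exp(\Omega(n/\log^2n))$ for relaxations of constraint satisfaction problems. Exponential bounds for exact and approximate formulations are derived from bounded independence in~\cite{BI}. A formulation of a combinatorial problem must contain every feasible solution. In Question~\ref{q:main}, by contrast, $Q$ need not contain $K$ or lie inside it, and it may be wrong on almost half of the space.

\subsection{Technical overview.}
The set $K$ is built from a sparse linear map $\Phi:\{\pm1\}^n\to\{\pm1\}^M$, with $M$ much larger than $n$, whose output on a random input has bounded independence. Its defining inequalities make membership of a point $(x,s)$ depend on the component of $s$ in the direction $\Phi(\operatorname{sign}x)$. We show that membership in a small shadow $Q$ cannot depend on this component. Our comparison inequality (Theorem~\ref{thm:compare}) implies that a typical point stays close to $Q$ when we erase $x$, shrink $s$ slightly, and take a long step in either of the directions $\pm\Phi(\operatorname{sign}x)$. By convexity, the normals of $Q$ are then almost orthogonal to this direction. To push the distance up to $1/2-\eta$, we intersect many independent copies of the construction, in the spirit of hardness amplification by monotone functions~\cite{OD04}.

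The comparison inequality is proved by applying noise to a PSD factorization and approximating the result by a square of low degree. We take this strategy from Kothari and Lin~\cite{KL}, and we claim no novelty for it or for the use of bounded independence~\cite{BI}. The estimate in~\cite[Lemma 3.3]{KL} would cost us a factor $\log^2N$ in the exponent. Since we can afford a large amount of noise, we prove a version without this loss (Lemma~\ref{lem:square}). Its proof is an induction on Schatten norms, modeled on the matrix-valued hypercontractive inequality of Ben-Aroya, Regev and de Wolf~\cite{BRW}.

\subsection{Measure of size.}
Let $\Sym^r$ be the space of real symmetric $r\times r$ matrices and $\Sym^r_+$ its PSD cone. A spectrahedral shadow of size $r$ is a set
$$Q=\pi\big(\{a\in\R^\ell:\ \mathcal L(a)\in\Sym^r_+\}\big),$$
where $\pi:\R^\ell\to\R^N$ and $\mathcal L:\R^\ell\to\Sym^r$ are affine maps. The number $\ell$ and the real coefficients are unrestricted. Diagonal matrices give the projections of polyhedra with $r$ inequalities and any number of equations. In particular, polyhedra with $r$ facets and polytopes with $r$ vertices are shadows of size $r$.

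\section{Preliminaries}

We write $|\cdot|$ for the Euclidean norm, $\dist(y,Q)=\inf_{p\in Q}|y-p|$, and $\langle A,B\rangle=\tr(AB)$ on $\Sym^r$. Logarithms are natural. A Gaussian vector always means a standard one, and constants in $O(\cdot)$ are absolute from now on.

A matrix-valued function $f$ on $\{\pm1\}^d$ has a unique expansion $f(z)=\sum_{S\subseteq[d]}z_Sf_S$, where $z_S=\prod_{i\in S}z_i$. We write $f^{=j}$, $f^{\le k}$ and $f^{>k}$ for the parts of this sum with $|S|=j$, $|S|\le k$ and $|S|>k$. The noise operator is $T_\rho f=\sum_S\rho^{|S|}z_Sf_S$. For $0\le\rho\le1$, each value of $T_\rho f$ is a convex combination of values of $f$. We put $\|f\|_p=(\E\|f(z)\|_F^p)^{1/p}$, where $z$ is uniform and $\|\cdot\|_F$ is the Frobenius norm.

\begin{definition}
A distribution $\mu$ on $\{\pm1\}^d$ is \emph{$k$-wise uniform} if $\E_{c\sim\mu}\,c_S=0$ whenever $1\le|S|\le k$.
\end{definition}

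The first fact is Bonami's inequality~\cite{OD14}. The matrix case follows from the scalar case by the triangle inequality in $L^2$, applied to the squares of the entries.

\begin{fact}\label{fact:bonami}
If $f$ has degree at most $j$, then $\|f\|_4\le3^{j/2}\|f\|_2$.
\end{fact}

\begin{fact}\label{fact:gauss}
Let $g$ be a Gaussian vector in $\R^d$ and let $\xi,\xi'$ be independent Gaussian variables.
\begin{enumerate}
\item If $Q\subseteq\R^d$ has positive Gaussian measure, then $\E\dist(g,Q)\le\sqrt{2\log(1/\gamma(Q))}$.
\item If $F$ is $L$-Lipschitz and $\Pr[F(g)>t]=\Pr[\xi>h]=p$ with $h\ge0$, then $\Pr[F(g)>t+Lu]\le pe^{-hu}$ for all $u\ge0$.
\item If $f:\R^d\to[0,1]$ is Lipschitz, then $\E[g\cdot\nabla f(g)]=\E[f(g)(|g|^2-d)]\le\sqrt{2d}$.
\item If $f:\R\to\R$ is Lipschitz, then $\E|f(\xi)-f(\xi')|\le3\,\E|f'(\xi)|$.
\end{enumerate}
\end{fact}

Parts 1 and 2 follow from Gaussian concentration and isoperimetry~\cite{Led}, and part 3 is integration by parts. Part 4 holds because a point $t$ lies between $\xi$ and $\xi'$ with probability at most $e^{-t^2/2}$. We also need Ball's bound $4N^{1/4}$ on the Gaussian surface area of convex sets, integrated over the enlargements of a set.

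\begin{theorem}[\cite{Ball}]\label{thm:ball}
If $Q\subseteq\R^N$ is convex with nonempty interior and $N\ge2$, then $\gamma(\{y\notin Q:\dist(y,Q)\le\tau\})\le4N^{1/4}\tau$ for all $\tau>0$.
\end{theorem}

The next result is the rescaling theorem of Bri\"et, Dadush and Pokutta. Here $\|Z\|_\infty$ is the largest entry of $Z$.

\begin{theorem}[\cite{BDP}]\label{thm:rescale}
Suppose that a finite matrix $Z$ can be written as $Z_{ij}=\langle A_i,B_j\rangle$ with $A_i,B_j\in\Sym^R_+$. Then the factors can be chosen to have spectral norm at most $\sqrt{R\|Z\|_\infty}$.
\end{theorem}

The usual passage from lifts to factorizations~\cite{Yan,GPT} extends to distance functions as follows.

\begin{prop}\label{prop:factor}
Let $Q\subseteq\R^N$ be a nonempty spectrahedral shadow of size $r$, and let $R=r+N+2$. One can assign a matrix $A(\ell)\in\Sym^R_+$ to each $1$-Lipschitz affine function $\ell$ with $\ell\le0$ on $Q$, and a matrix $B(y,p)\in\Sym^R_+$ to each pair $(y,p)\in\R^N\times Q$, so that
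$$|y-p|-\ell(y)=\langle A(\ell),B(y,p)\rangle .$$
\end{prop}

\begin{proof}
Write $Q=\pi(P)$ with $P=\{a:\mathcal L(a)\succeq0\}$. Restrict $a$ to the affine hull of $P$, and restrict the matrices to the orthogonal complement of their common kernel. This does not change $P$, and afterwards $\mathcal L$ is positive definite at some point. By semidefinite duality, $-\ell(\pi(a))=\langle Y,\mathcal L(a)\rangle+t$ identically in $a$, for some $Y\succeq0$ and $t\ge0$.

Fix a preimage $a_p\in P$ of each $p\in Q$. Let $\nu=\nabla\ell$, and write $y-p=|y-p|\,e$ with $e$ a unit vector. Then $|y-p|-\ell(y)=-\ell(p)+|y-p|(1-\nu\cdot e)$. So we may take
$$A(\ell)=Y\oplus t\oplus\frac12\begin{pmatrix}1&-\nu^T\\-\nu&I\end{pmatrix},\qquad
B(y,p)=\mathcal L(a_p)\oplus1\oplus|y-p|\begin{pmatrix}1&e^T\\e&ee^T\end{pmatrix},$$
padded with zeros if necessary. The last block of $A(\ell)$ is PSD because $|\nu|\le1$.
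\end{proof}

We end with two standard properties of random systems of three-variable parity equations, of the kind used in~\cite{Gri,Sch}.

\begin{prop}\label{prop:code}
Let $n\ge1$ and $\Delta\ge50$ be integers, and put $M=\Delta n$ and $k=\lfloor n/(120\Delta)^2\rfloor$. There is a map $\Phi:\{\pm1\}^n\to\{\pm1\}^M$ with $\Phi(-\sigma)=-\Phi(\sigma)$ such that:
\begin{enumerate}
\item $\Phi(\sigma)$ is $4k$-wise uniform when $\sigma$ is uniform.
\item If $\sigma$ and $\sigma'$ differ in at most $n/24$ positions, then $\Phi(\sigma)\cdot\Phi(\sigma')\ge M/2$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose $M$ independent uniform triples $(i_1,i_2,i_3)\in[n]^3$, and let the corresponding coordinate of $\Phi(\sigma)$ be $\sigma_{i_1}\sigma_{i_2}\sigma_{i_3}$. Property 1 fails only if some $j$ of the triples, with $1\le j\le4k$, together contain every index an even number of times. Their $3j$ entries can then be split into equal pairs. For a fixed set of $j$ triples this has probability at most $(3j/n)^{3j/2}$. So property 1 fails with probability at most
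$$\sum_{j=1}^{4k}\binom Mj\Big(\frac{3j}n\Big)^{3j/2}\le\sum_{j=1}^{4k}\Big(15\Delta\sqrt{j/n}\Big)^j\le\sum_{j\ge1}4^{-j}=\frac13 .$$
A fixed set of at most $n/24$ indices meets each triple with probability at most $1/8$. By Hoeffding's inequality, it meets more than $M/4$ triples with probability at most $e^{-M/32}$. Hence property 2 fails with probability at most $2^ne^{-M/32}<1/2$.
\end{proof}

\section{Shadows and bounded independence}

Theorem~\ref{thm:main} rests on the following comparison inequality. Its error term is negligible as soon as $k$ is a large multiple of the logarithm of the size and of the dimensions.

\begin{theorem}\label{thm:compare}
Let $Q\subseteq\R^N$ be a nonempty spectrahedral shadow of size $r$, and let $R=r+N+2$. Let $1\le k\le d$ be integers, let $\mu$ be a $4k$-wise uniform distribution on $\{\pm1\}^d$, and put
$$\rho=\frac1{5184\log(ed/k)},\qquad\kappa=\rho\sqrt{2/\pi}.$$
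Let $g$ be a Gaussian vector in $\R^d$. Then for every $y_0\in\R^N$ and every linear map $V:\R^d\to\R^N$ of norm at most $1$,
$$\E_{c\sim\mu}\dist(y_0+\kappa Vc,Q)\le\E\dist(y_0+Vg,Q)+3R^42^{-k}\big(\dist(y_0,Q)+3\sqrt d\big).$$
\end{theorem}

The proof needs two lemmas on square roots of noisy PSD-valued functions. The first treats a single bit. Throughout this section $w=36$, so that $4w^2=5184$.

\begin{lemma}\label{lem:bit}
Let $1<q\le2$ and $0<\rho\le(q-1)/(4w^2)$. Given $B_+,B_-\in\Sym^R_+$, put $F_t=\frac{1+t}2B_++\frac{1-t}2B_-$. There are $H_0,H_1\in\Sym^R$ such that $(H_0\pm H_1)^2=F_{\pm\rho}$ and
$$\tr\big[(H_0^2+wH_1^2)^q\big]\le\tfrac12\tr B_+^q+\tfrac12\tr B_-^q .$$
\end{lemma}

\begin{proof}
Restricting to the range of $F_0$, we may assume that $F_0$ is positive definite. Then $F_t\succeq(1-|t|)F_0\succ0$ for $|t|<1$. Put
$$X_t=F_t^{1/2},\qquad H_0=\tfrac12(X_\rho+X_{-\rho}),\qquad H_1=\tfrac12(X_\rho-X_{-\rho}).$$
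The required identities hold, and they give $H_0^2+H_1^2=F_0$.

Let $\psi(t)=\tr F_t^q$. Fix $|t|<1$ and work in an eigenbasis of $F_t$, with eigenvalues $f_i$. Let $b_{ij}$ be the entries of $(B_+-B_-)/2$ in this basis. The formula for the derivative of a matrix function~\cite[Chapter V]{Bha} gives
$$(X_t')_{ij}=\frac{b_{ij}}{\sqrt{f_i}+\sqrt{f_j}},\qquad
\psi''(t)=q\sum_{i,j}b_{ij}^2\,\frac{f_i^{q-1}-f_j^{q-1}}{f_i-f_j},$$
where the last quotient is read as a derivative if $f_i=f_j$. That quotient is at least $(q-1)\max(f_i,f_j)^{q-2}$. Therefore
\begin{equation}\label{eq:second}
\tr\big[F_t^{q-1}(X_t')^2\big]=\sum_{i,j}\frac{f_i^{q-1}b_{ij}^2}{(\sqrt{f_i}+\sqrt{f_j})^2}\le\sum_{i,j}b_{ij}^2\max(f_i,f_j)^{q-2}\le\frac{\psi''(t)}{q(q-1)} .
\end{equation}

Let $J=H_0^2+wH_1^2=F_0+(w-1)H_1^2$. For $|t|\le\rho$ we have $J\preceq wF_0\preceq2wF_t$. The function $x^{q-1}$ is operator monotone, so $J^{q-1}\preceq2wF_t^{q-1}$. Also $H_1=\frac12\int_{-\rho}^\rho X_t'\,dt$, and convexity of the matrix square gives $H_1^2\preceq\frac\rho2\int_{-\rho}^\rho(X_t')^2\,dt$. Using the convexity of $X\mapsto\tr X^q$, these two bounds, and \eqref{eq:second}, we obtain
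$$\tr J^q-\psi(0)\le q(w-1)\tr\big[J^{q-1}H_1^2\big]\le\frac{w^2\rho}{q-1}\int_{-\rho}^\rho\psi''(t)\,dt\le\frac14\int_{-\rho}^\rho\psi''(t)\,dt .$$
Since $\psi''\ge0$ and $\rho\le1/2$, the right side is at most
$$\frac12\int_{-1}^1(1-|t|)\psi''(t)\,dt=\frac{\psi(1)+\psi(-1)}2-\psi(0). \qedhere$$
\end{proof}

\begin{lemma}\label{lem:square}
Let $k$, $d$ and $\rho$ be as in Theorem~\ref{thm:compare}. Suppose that $B:\{\pm1\}^d\to\Sym^R_+$ satisfies $\tr B(z)\le1$ for all $z$. Then there is a function $P:\{\pm1\}^d\to\Sym^R_+$ of degree at most $2k$ with $\|T_\rho B-P\|_2\le3R2^{-k}$.
\end{lemma}

\begin{proof}
Put $q=1+1/\log(ed/k)$, so that $1<q\le2$ and $\rho=(q-1)/(4w^2)$. For a matrix-valued function $G=\sum_Sz_SG_S$, let $\widehat G$ be the matrix obtained by stacking the blocks $w^{|S|/2}G_S$ vertically. Keeping $q$ and $\rho$ fixed, we first claim that every PSD-valued function $B$, of any order and on any number of bits, has a factorization
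\begin{equation}\label{eq:root}
T_\rho B=GG^T\qquad\text{with}\qquad\tr\big[(\widehat G\widehat G^T)^q\big]\le\E\tr\big[B(z)^q\big].
\end{equation}

We use induction on the number of bits. With no bits, take $G=B^{1/2}$. Otherwise write $z=(z_1,z')$, and apply Lemma~\ref{lem:bit} to the pair $B(\pm1,z')$ for each $z'$. With the resulting matrices $H_0(z')$ and $H_1(z')$, define
$$B'(z')=\begin{pmatrix}H_0\\\sqrt w\,H_1\end{pmatrix}\begin{pmatrix}H_0\\\sqrt w\,H_1\end{pmatrix}^{T}.$$
This matrix has the same nonzero eigenvalues as $H_0^2+wH_1^2$, so $\E\tr[B'^q]\le\E\tr[B^q]$. Let $G'$ be the factor that the induction hypothesis provides for $B'$. Put $D(z_1)=\begin{pmatrix}I&z_1w^{-1/2}I\end{pmatrix}$ and $G(z)=D(z_1)G'(z')$. The function $D(z_1)B'(z')D(z_1)^T=(H_0+z_1H_1)^2$ is the result of applying noise to the first bit of $B$. Applying noise to the remaining bits gives $GG^T=T_\rho B$. Moreover, $\widehat G$ and $\widehat{G'}$ agree up to the order of their rows. This proves \eqref{eq:root}.

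For our function $B$, the right side of \eqref{eq:root} is at most $1$. The rows of $\widehat G$ with $|S|=j$ determine a principal submatrix of $\widehat G\widehat G^T$ of order $R\binom dj$ and trace $w^j\|G^{=j}\|_2^2$. By interlacing and H\"older's inequality, for $j>k$,
$$w^j\|G^{=j}\|_2^2\le\Big(R\binom dj\Big)^{1-1/q}\le R\Big(\frac{ed}k\Big)^{j(q-1)}=Re^j .$$
Fact~\ref{fact:bonami} gives $\|G^{=j}\|_4\le\sqrt R\,(3e/w)^{j/2}\le\sqrt R\,2^{-j}$. Hence $\|G^{>k}\|_4\le\sqrt R\,2^{-k}$.

Now let $P=G^{\le k}(G^{\le k})^T$. Then
$$T_\rho B-P=G^{>k}G^T+G(G^{>k})^T-G^{>k}(G^{>k})^T.$$
Since $\|G(z)\|_F^2=\tr T_\rho B(z)\le1$ for all $z$, we conclude that $\|T_\rho B-P\|_2\le2\sqrt R\,2^{-k}+R4^{-k}\le3R2^{-k}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compare}]
Fix $\omega\in\R^d$ and $\epsilon>0$, and define the affine map $\Lambda(z)=y_0+V(\omega_1z_1,\dots,\omega_dz_d)$. For each $z\in\{\pm1\}^d$ choose $p_z\in Q$ such that $\varphi(z):=|\Lambda(z)-p_z|$ is at most $\dist(\Lambda(z),Q)+\epsilon$. For each $c\in\{\pm1\}^d$ choose a $1$-Lipschitz affine function $\ell_c$ with $\ell_c\le0$ on $Q$ and $\ell_c(\Lambda(\rho c))=\dist(\Lambda(\rho c),Q)$. Such a function comes from a supporting hyperplane of the closure of $Q$, or is zero if the distance is zero. Consider the matrix
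$$Z_{c,z}=\varphi(z)-\ell_c(\Lambda(z)).$$
The map $\Lambda$ sends $[-1,1]^d$ into the ball of radius $|\omega|$ about $y_0$, so $\|Z\|_\infty\le\dist(y_0,Q)+3|\omega|+\epsilon$. By Proposition~\ref{prop:factor} and Theorem~\ref{thm:rescale}, after moving a scalar from one factor to the other, we can write
$$Z_{c,z}=\langle A_c,B(z)\rangle,\qquad A_c,B(z)\in\Sym^R_+,\qquad\tr B(z)\le1,\qquad\|A_c\|_F\le R^3\|Z\|_\infty .$$

Let $P$ be given by Lemma~\ref{lem:square}, and put $E=(T_\rho B)^{\le2k}-P$. This is the part of $T_\rho B-P$ of degree at most $2k$, so $\|E\|_2\le3R2^{-k}$. Fix $c$, apply the linear operator $f\mapsto(T_\rho f)^{\le2k}$ to the identity $Z_{c,z}=\langle A_c,B(z)\rangle$ in the variable $z$, and evaluate at $z=c$. Because $\ell_c\circ\Lambda$ is affine, the result is
$$(T_\rho\varphi)^{\le2k}(c)-\dist(\Lambda(\rho c),Q)=\langle A_c,P(c)+E(c)\rangle\ge-R^3\|Z\|_\infty\|E(c)\|_F .$$
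The functions $(T_\rho\varphi)^{\le2k}$ and $\|E(\cdot)\|_F^2$ have degree at most $4k$. They therefore have the same means under $\mu$ as under the uniform distribution. Averaging over $c\sim\mu$, using the Cauchy--Schwarz inequality, and letting $\epsilon\to0$, we get
$$\E_{c\sim\mu}\dist(\Lambda(\rho c),Q)\le\E_z\dist(\Lambda(z),Q)+3R^42^{-k}\big(\dist(y_0,Q)+3|\omega|\big).$$

Finally, let the $\omega_i$ be the absolute values of independent Gaussian variables, and average over $\omega$. On the right, $\Lambda(z)$ has the distribution of $y_0+Vg$, and $\E|\omega|\le\sqrt d$. On the left, $\E_\omega\Lambda(\rho c)=y_0+\kappa Vc$, and Jensen's inequality applies because $\dist(\cdot,Q)$ is convex.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

Let $m$ be an integer larger than a sufficiently large absolute constant, and suppose that $N\ge m^{50}$. We will choose $m$ in terms of $\eta$ at the end. Put
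$$\Delta=m^8,\qquad n=\Big\lfloor\frac N{m(\Delta+1)}\Big\rfloor,\qquad M=\Delta n,\qquad k=\Big\lfloor\frac n{(120\Delta)^2}\Big\rfloor .$$
These parameters satisfy
\begin{equation}\label{eq:params}
M\ge\frac N{4m},\qquad k\ge\frac N{m^{26}}\ge N^{0.48},\qquad\frac Mk\le m^{25}.
\end{equation}
The set $K$ is constructed in two steps.

\begin{enumerate}
\item Take $\Phi$ from Proposition~\ref{prop:code}. For $(x,s)\in\R^n\times\R^M$ define
$$F(x,s)=\max_{\sigma\in\{\pm1\}^n}\Big(10^4\sqrt\Delta\;\sigma\cdot x+\Phi(\sigma)\cdot s\Big).$$
This function is convex, even, and $L$-Lipschitz with $L=\sqrt{(10^8+1)M}$. Define $p$ by $(1-p)^m=1/2$, so that $p\le1/m$. For Gaussian $(x,s)$ the distribution of $F$ has no atoms, so we can choose $t$ with $\Pr[F>t]=p$.

\item Split the coordinates of $y\in\R^N$ into $m$ blocks $(x^j,s^j)\in\R^n\times\R^M$ and some unused coordinates. Let
$$K=\{y\in\R^N:\ F(x^j,s^j)\le t\ \text{ for }j=1,\dots,m\}.$$
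Then $K$ is centrally symmetric, it is an intersection of $m2^n\le2^N$ halfspaces, and $\gamma(K)=1/2$.
\end{enumerate}

For $x\in\R^n$ with nonzero coordinates, let $v(x)=\Phi(\operatorname{sign}x)/\sqrt M$, which is a unit vector. From now on $y$ is a Gaussian vector in $\R^N$, and we put $\xi_j=v(x^j)\cdot s^j$. Let $W$ consist of all the $x^j$, all the vectors $s^j-\xi_jv(x^j)$, and the unused coordinates. Then $\xi_1,\dots,\xi_m$ are independent Gaussian variables, they are independent of $W$, and together with $W$ they determine $y$. To \emph{resample} $\xi_j$ is to replace it by an independent copy while keeping $W$ and the other $\xi_i$ fixed. This preserves the distribution of $y$.

The next two lemmas show that $W$ says almost nothing about membership in $K$, while it almost determines membership in any small shadow. Let $c_0=1/(2\sqrt{10^8+1})$, so that $\sqrt M/2=c_0L$.

\begin{lemma}\label{lem:sensitive}
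The random variable $\Pr[y\in K\mid W]$ has mean $1/2$ and variance at most $3m^{-c_0^2/18}$.
\end{lemma}

\begin{proof}
We first consider one block $(x,s)$, and write $v=v(x)$ and $\xi=v\cdot s$. Let $\mathcal G$ be the event that $|\Phi(\sigma)\cdot s|\le2\sqrt{Mn}$ for every $\sigma$, and that at most $n/48$ coordinates of $x$ have absolute value at most $1/100$. A union bound and Hoeffding's inequality give
$$\Pr[\mathcal G^c]\le2^{n+1}e^{-2n}+e^{-n/5000}\le3e^{-n/5000}.$$

Suppose that $\mathcal G$ holds. Let $\sigma^*$ attain the maximum in $F(x,s)$, and let $U$ be the set of positions where it differs from $\operatorname{sign}x$. Comparing $\sigma^*$ with $\operatorname{sign}x$ gives
$$2\cdot10^4\sqrt\Delta\sum_{i\in U}|x_i|\le4\sqrt{Mn},\qquad\text{that is,}\qquad\sum_{i\in U}|x_i|\le\frac n{5000}.$$
If $|U|>n/24$, this sum would exceed $n/4800$. So $|U|\le n/24$, and Proposition~\ref{prop:code} gives $\Phi(\sigma^*)\cdot v\ge\sqrt M/2$. It follows that on $\mathcal G$,
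\begin{equation}\label{eq:slope}
F(x,s+\lambda v)\ge F(x,s)+c_0L\lambda\qquad\text{for all }\lambda\ge0 .
\end{equation}

Define $h$ by $\Pr[\xi>h]=p$. Since $p\le1/m$ and $m$ is large, $h\ge\sqrt{\log m}$. Put $\lambda=c_0h/3$ and $\theta=e^{-\lambda^2/2}$, so that $\theta\le m^{-c_0^2/18}$. By \eqref{eq:slope}, the shift $\xi\mapsto\xi+\lambda$ maps the event $\mathcal G\cap\{F>t,\ \xi\le\lambda\}$ into $\{F>t+c_0L\lambda\}$. On the former event, the shift divides the Gaussian density by $e^{\lambda\xi+\lambda^2/2}\le e^{3\lambda^2/2}$. Part 2 of Fact~\ref{fact:gauss} therefore gives
$$\Pr[F>t,\ \xi\le\lambda]\le e^{3\lambda^2/2}\,p\,e^{-c_0h\lambda}+\Pr[\mathcal G^c]\le p\theta+\Pr[\mathcal G^c].$$
Let $F'$ be the value of $F$ after $\xi$ is resampled. It is independent of $\xi$, and $\Pr[\xi>\lambda]\le\theta$. Hence
\begin{equation}\label{eq:pair}
\Pr[F>t,\ F'>t]\le\Pr[F>t,\ \xi\le\lambda]+\Pr[F'>t,\ \xi>\lambda]\le2p\theta+\Pr[\mathcal G^c].
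\end{equation}

Now let $p_j=\Pr[F(x^j,s^j)>t\mid W]$. The $p_j$ are independent with mean $p$, and $\E p_j^2$ is the left side of \eqref{eq:pair}. We have $\Pr[y\in K\mid W]=\prod_j(1-p_j)$. This product has mean $1/2$ and variance
$$\big(\E(1-p_1)^2\big)^m-(1-p)^{2m}\le m\,\E p_1^2\le2\theta+3me^{-n/5000}\le3m^{-c_0^2/18}. \qedhere$$
\end{proof}

\begin{lemma}\label{lem:insensitive}
Let $Q\subseteq\R^N$ be a spectrahedral shadow of size $r\le2^{N/m^{27}}$ with $\gamma(Q)\ge1/N$. If $y^{(j)}$ is obtained from $y$ by resampling $\xi_j$, then
$$\Pr\big[\one_Q(y)\ne\one_Q(y^{(j)})\big]=O(m^{-2}\log m).$$
\end{lemma}

\begin{proof}
Write $y=(x,s,u)$, where $(x,s)$ is the $j$th block and $u$ holds all other coordinates, and let $v=v(x)$. By part 1 of Fact~\ref{fact:gauss}, $\E\dist(y,Q)\le\delta:=\sqrt{2\log N}$. Let $\kappa$ be as in Theorem~\ref{thm:compare} with $d=M$. By \eqref{eq:params}, $1/\kappa=O(\log m)$. Put $b=m^{-2}$ and $a=\sqrt{1-b^2}$, and define
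$$y^\pm=\big(0,\ as\pm b\kappa\sqrt M\,v,\ u\big).$$
We first show that
\begin{equation}\label{eq:jump}
\E\dist(y^\pm,Q)\le\delta+1 .
\end{equation}

Let $x'$ be a Gaussian vector in $\R^n$ independent of $y$, and condition on $(x',s,u)$. Apply Theorem~\ref{thm:compare} with $y_0=(x',as,u)$, with $Vg=(0,bg,0)$, and with $\mu$ the distribution of $\pm\sqrt M\,v=\pm\Phi(\operatorname{sign}x)$. This distribution is $4k$-wise uniform by Proposition~\ref{prop:code}. Now average over $(x',s,u)$. The vector $y_0+Vg$ is then Gaussian, and $\E\dist(y_0,Q)\le\delta+\sqrt M$. We obtain
$$\E\dist\big((x',\,as\pm b\kappa\sqrt M\,v,\,u),Q\big)\le\delta+3(r+N+2)^42^{-k}\big(\delta+4\sqrt N\big).$$
The last term is at most $1$, by \eqref{eq:params} and the bound on $r$. Jensen's inequality allows us to replace $x'$ by its mean $0$, which proves \eqref{eq:jump}.

Next we smooth the indicator of the complement of $Q$. Let $\tau=N^{-3/8}$ and $\chi(y)=\min\{1,\dist(y,Q)/\tau\}$. Where $0<\dist(y,Q)<\tau$, convexity of the distance function gives
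$$\nabla\chi(y)\cdot(y^\pm-y)\le\frac{\dist(y^\pm,Q)-\dist(y,Q)}\tau\le\frac{\dist(y^\pm,Q)}\tau .$$
At almost every other point $\nabla\chi=0$, so the outer inequality holds almost everywhere. Since $y^\pm-y=(-x,\,-(1-a)s\pm b\kappa\sqrt M\,v,\,0)$, using both signs yields
$$b\kappa\sqrt M\,|v\cdot\nabla_s\chi|\le x\cdot\nabla_x\chi+(1-a)\,s\cdot\nabla_s\chi+\frac{\dist(y^+,Q)+\dist(y^-,Q)}\tau .$$
Take expectations, and apply part 3 of Fact~\ref{fact:gauss} to the variables $x$ and $s$ separately. Together with \eqref{eq:jump} and $1-a\le b^2$, this gives
$$\E|v\cdot\nabla_s\chi|\le\frac1{b\kappa}\Big(\sqrt{\frac{2n}M}+\sqrt2\,b^2+\frac{2(\delta+1)}{\tau\sqrt M}\Big).$$
The first two terms in the parentheses both equal $\sqrt2\,m^{-4}$. The third is $O(\sqrt{m\log N}\,N^{-1/8})=O(m^{-4})$, by \eqref{eq:params} and $N\ge m^{50}$. Thus $\E|v\cdot\nabla_s\chi|=O(m^{-2}\log m)$.

Finally, $v\cdot\nabla_s\chi$ is the derivative of $\chi$ with respect to $\xi_j$. By Theorem~\ref{thm:ball} and part 4 of Fact~\ref{fact:gauss},
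\begin{align*}
\Pr\big[\one_Q(y)\ne\one_Q(y^{(j)})\big]&\le2\,\E|\chi(y)-\one_{Q^c}(y)|+\E|\chi(y)-\chi(y^{(j)})|\\
&\le8N^{1/4}\tau+3\,\E|v\cdot\nabla_s\chi|=O(m^{-2}\log m). \qedhere
\end{align*}
\end{proof}

\subsection{Completing the proof}

Let $Q$ be any spectrahedral shadow of size at most $2^{N/m^{27}}$. Since $\gamma(K)=1/2$,
$$\frac12-\gamma(K\triangle Q)=2\,\E\Big[\one_Q(y)\Big(\one_K(y)-\frac12\Big)\Big].$$
If $\gamma(Q)<1/N$, the absolute value of this quantity is at most $1/N$. Otherwise, let $y'$ be obtained from $y$ by resampling all of $\xi_1,\dots,\xi_m$. Resampling them one at a time and applying Lemma~\ref{lem:insensitive} at each step, we find that
$$\Pr[\one_Q(y)\ne\one_Q(y')]=O(m^{-1}\log m).$$
The vectors $y$ and $y'$ are conditionally independent given $W$. So Lemma~\ref{lem:sensitive} gives
$$\Big|\E\Big[\one_Q(y')\Big(\one_K(y)-\frac12\Big)\Big]\Big|\le\E\Big|\Pr[y\in K\mid W]-\frac12\Big|\le\sqrt3\,m^{-c_0^2/36}.$$
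In either case, for $m$ sufficiently large,
$$\Big|\gamma(K\triangle Q)-\frac12\Big|\le m^{-c_0^2/40}.$$

Given $0<\eta<1/2$, take $m=\lceil\eta^{-C'}\rceil$. Here $C'\ge40/c_0^2$ is an absolute constant for which $2^{C'}$ exceeds all the lower bounds on $m$ required above. Then $m^{-c_0^2/40}\le\eta$ and $m\le\eta^{-2C'}$. With $C=100C'$, the hypothesis $N\ge\eta^{-C}$ implies $N\ge m^{50}$, and $\eta^CN\le N/m^{27}$. This proves Theorem~\ref{thm:main}. \qed

\section{Open Questions}

Theorem~\ref{thm:main} gives an exponent $\eta^CN$ with a very large constant $C$, and it would be interesting to find the true trade-off between the size of a shadow and its advantage $\eta$.

Our argument uses the semidefinite description of $Q$ in an essential way, so it leaves room for convex approximators that are succinct in some other sense. Polynomial threshold functions are succinct but need not be convex, and we do not know whether the two properties can be had together:
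\begin{quote}
Fix $\epsilon>0$. Is every convex set in $\R^N$ within Gaussian distance $\epsilon$ of a convex set whose membership problem is decided by a circuit of size $2^{o(N)}$, with arithmetic and comparison gates?
\end{quote}
A proper learning algorithm with subexponential running time, whose hypotheses can be evaluated within the same time, would give a positive answer.

\end{document}
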